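\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={blue},citecolor={blue}}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathrm{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calY}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof That Successive Revelation Achieves Torn-Paper Channel Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the torn-paper channel, a binary word of length $N$ is broken at random places and the receiver sees the pieces without their order. When the cut probability satisfies $p_N\log N\to\alpha$, the capacity is $e^{-\alpha}$. Xu and Wang showed that their \textit{successive-revelation} codes with $M$ tracks come within $O(1/M)$ of this value. This paper gives a shorter, self-contained proof for the same encoder, decoder, and range of parameters. Instead of adding up the lengths of a random number of fragments, we ask of each fixed coordinate whether the decoder can read it. Outside an event of small probability, the answer depends only on the nearby cuts. One second-moment estimate then replaces the separate analyses of total coverage, coverage per track, and loss to ambiguous fragments. It also shows that the error probability decays polynomially in $N$.
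\end{abstract}

\section{Introduction}

The torn-paper channel (TPC) describes a storage medium, such as a DNA strand, that breaks into pieces which remain legible. Each of the $N-1$ gaps in a binary codeword is cut with probability $p_N$, independently of the others, and the pieces are shuffled.

For $p_N\log N\to\alpha\in(0,\infty)$, Shomorony and Vahid~\cite{sv20,sv21} found the capacity to be $e^{-\alpha}$, using unstructured random codebooks. Xu and Wang~\cite{xw26} attained the same limit with a structured scheme, \textit{successive revelation} (SR). It interleaves one known track with $M-1$ linearly coded tracks. The decoder recovers the tracks in order, using those it already knows to position the fragments. Their theorem states that SR achieves all rates below
\begin{equation}
  R_M(\alpha)\triangleq\frac1M\sum_{j=1}^{M-1}
  \left(1+\frac{\alpha M}{j}\right)e^{-\alpha M/j},
  \label{eq:RM}
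\end{equation}
and that $R_M(\alpha)=e^{-\alpha}-O(1/M)$.

The main task in proving this is to count the symbols of track~$j$ that the decoder sees. In~\cite{xw26} they are counted fragment by fragment. The total length of the long fragments is obtained from a concentration lemma of~\cite{sv21}. It is then divided among the tracks, with an error controlled by the number of fragments. Finally, the total length of the ambiguous fragments is subtracted. Each of these three steps needs its own limit in probability.

This paper counts coordinate by coordinate. Whether a coordinate lies in a fragment of length at least $L$ is decided by the cuts within distance $L$ of it, and the probability of this event can be written down exactly. Ambiguity alters the event only with small probability. The number of readable symbols is thus a sum of a fixed number of indicators, almost all pairs of which are nearly independent. Expanding one square gives its concentration. This is our only lemma, and no result on the TPC is assumed.

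Section~\ref{sec:related} discusses earlier work and identifies the steps taken from it. Section~\ref{sec:prelim} fixes the model, Section~\ref{sec:results} states the theorems, and Section~\ref{sec:construction} recalls the SR code. The proofs are in Section~\ref{sec:analysis}, and Section~\ref{sec:conclusion} concludes.

\section{Related Work}
\label{sec:related}

The interleaved-pilot code of Shomorony and Vahid~\cite{sv21} and the local-alignment code of Liu and Raviv~\cite{lr26a} position fragments with a fixed pilot, and both stay below capacity. Xu and Wang~\cite{xw26} closed the gap by treating decoded tracks as further pilots, in a manner resembling multistage decoding of multilevel codes~\cite{ih77}. Liu and Raviv~\cite{lr26b} reached capacity at about the same time with a related code, which also uses a marked de Bruijn pilot, run-length-limited encoding, and nested residue classes.

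The closest work is~\cite{xw26}, to which the construction and both theorems belong. From its proof we keep the use of the random shift, the union bounds over false positions and over nonzero messages, the induction over stages, the choice of track rates, and the Riemann sum. We no longer need the following parts.
\begin{itemize}
\item The coverage lemma~\cite[Lemma~6]{sv21}. Its proof, as given in~\cite{sv20}, compares a randomly stopped sum of truncated geometric variables with a sum of fixed length, using both a Chernoff bound and Chebyshev's inequality.
\item The passage from total coverage to a single track, and the estimate of the number of fragments that it requires.
\item The limit for the total length of ambiguous fragments. The constraint graph used for overlapping positions is also replaced, by a triangular system of equations.
\item The second rank estimate and the conditioning used to obtain injective encoders. Injectivity turns out to be automatic.
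\end{itemize}

Applying the second-moment method to indicators of covered positions is standard in coverage problems. For shotgun sequencing channels it was used by Ravi \textit{et al.}~\cite[Lemma~1]{rvs22} and by Narayanan \textit{et al.}~\cite[Lemma~2]{nkp24}. Our contribution is to apply it directly to the symbols that the SR decoder can read.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

Logarithms are binary, and $\oplus$ is addition over $\F$. Coordinates are numbered $0,\ldots,N-1$. The restriction of a vector $V$ to an index set $I$ is written $V_I$.

\subsection{Channel Model}

The input is $X\in\F^N$. The channel draws independent Bernoulli$(p_N)$ variables $B=(B_0,\ldots,B_{N-2})$ and separates $X_i$ from $X_{i+1}$ when $B_i=1$. The resulting substrings, read from left to right, are the \textit{fragments}, and the output $\calY$ is their multiset. The \textit{true position} of a fragment is the coordinate at which it starts. We always assume
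\begin{equation}
  p_N\log N\longrightarrow\alpha\in(0,\infty).
  \label{eq:regime}
\end{equation}

\subsection{Codes and Error Criterion}

A code has a message set $\calU_N$, an injective encoder into $\F^N$, and a decoder that returns a message or declares failure. A rate $R$ is \textit{achievable} if some sequence of codes has $N^{-1}\log|\calU_N|\to R$ and vanishing error probability for a uniform message.

An SR code is specified by a \textit{public design} $d$, shared by the encoder and decoder. We write $P_e(u\mid d)$ for the probability, over $B$, that the decoder does not return the transmitted message $u$. Its average over $u\in\calU_N$ is $\overline P_e(d)$. The random design $D_N$ is defined in Section~\ref{sec:construction} and is independent of $B$.

\section{Main Results}
\label{sec:results}

Given $M\geq2$ and $\xi>0$, put
\[
  V_\alpha(t)\triangleq(1+\alpha t)e^{-\alpha t},
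  \qquad
  t_j\triangleq(1+2\xi)\frac Mj .
\]
The following are the two theorems of~\cite[Sec.~IV]{xw26}. The only change is that~\eqref{eq:error} gives a rate of decay, where the original asserts $\epsilon_N\to0$.

\begin{theorem}[Finite-track reliability]
\label{thm:reliability}
Let $M\geq2$ and $\xi>0$ be fixed, together with track rates
\begin{equation}
  0\leq r_j<V_\alpha(t_j),\qquad 1\leq j<M.
  \label{eq:rates}
\end{equation}
Then the SR code of Section~\ref{sec:construction} satisfies
\begin{equation}
  \epsilon_N\triangleq\max_{u\in\calU_N}\E[P_e(u\mid D_N)]
  =O\!\left(N^{-2\xi}+\frac{\log N}{N}\right).
  \label{eq:error}
\end{equation}
\end{theorem}

\begin{theorem}[Capacity achievability]
\label{thm:capacity}
Let $M\geq2$ and $0\leq R<R_M(\alpha)$. One can choose $\xi>0$ and track rates obeying~\eqref{eq:rates} with $\frac1M\sum_{j=1}^{M-1}r_j=R$. For these parameters, there are deterministic designs $d_N$ whose encoders are injective, whose rates tend to $R$, and for which $\overline P_e(d_N)\to0$. In addition,
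\begin{equation}
  0\leq e^{-\alpha}-R_M(\alpha)\leq\frac{(1+\alpha)e^{-\alpha}}{M}.
  \label{eq:gap}
\end{equation}
Hence SR achieves the TPC capacity under average error.
\end{theorem}

\section{The Successive-Revelation Construction}
\label{sec:construction}

This section restates the code of~\cite[Sec.~V]{xw26}, indexing the symbols of each track by their coordinates in the codeword.

\subsection{Encoder}

Let $N\geq M$. For $0\leq j<M$, track $T_j$ is the set of coordinates congruent to $j$ modulo $M$, and $n_j\triangleq|T_j|=N/M+O(1)$. A message is a tuple $u=(u^{(1)},\ldots,u^{(M-1)})$ with $u^{(j)}\in\F^{k_j}$, where $k_j\triangleq\lfloor n_jr_j\rfloor$.

A design consists of a shift $Z\in\F^N$ and matrices $G_j\in\F^{k_j\times n_j}$ for $1\leq j<M$. The columns of $G_j$ are indexed by $T_j$. In the random design $D_N$, all entries of the shift and the matrices are independent fair bits. The codeword is given by
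\begin{equation}
  X_{T_0}=Z_{T_0},\qquad
  X_{T_j}=u^{(j)}G_j\oplus Z_{T_j}\quad(j\geq1).
  \label{eq:encoder}
\end{equation}

\subsection{Decoder}

Let $S_j\triangleq T_0\cup\cdots\cup T_{j-1}$ and $L_j\triangleq\lceil t_j\log N\rceil$. A string $(Y_0,\ldots,Y_{\ell-1})$ \textit{fits} $X_{S_j}$ at position $i\in\{0,\ldots,N-\ell\}$ if
\[
  Y_a=X_{i+a}\quad\text{for all }0\leq a<\ell\text{ with }i+a\in S_j.
\]
The decoder starts with $\widehat X_{T_0}=Z_{T_0}$ and with no fragment placed. For $j=1,\ldots,M-1$, stage $j$ has three steps.
\begin{enumerate}
\item Every unplaced fragment of length at least $L_j$ that fits $\widehat X_{S_j}$ at exactly one position is placed there permanently.
\item The fragments placed so far, all of which have length at least $L_j$, cover a set $O_j\subseteq T_j$ and supply values $W_{O_j}$ on it. The decoder fails if a coordinate of $T_j$ is covered twice.
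\item The decoder solves
\begin{equation}
  (\widehat u^{(j)}G_j)_{O_j}=W_{O_j}\oplus Z_{O_j}.
  \label{eq:system}
\end{equation}
It fails unless there is exactly one solution, in which case it sets $\widehat X_{T_j}=\widehat u^{(j)}G_j\oplus Z_{T_j}$.
\end{enumerate}
If no stage fails, the output is $(\widehat u^{(1)},\ldots,\widehat u^{(M-1)})$.

\section{Reliability and Rate Analysis}
\label{sec:analysis}

We first count the readable coordinates of a track and then deduce the two theorems. Throughout, $p=p_N$.

\subsection{Readable Coordinates}

Fix a message $u$ and use the random design. Whatever the matrices are, \eqref{eq:encoder} makes $X$ a translate of $Z$. Hence $X$ is uniform, and $X,B,G_1,\ldots,G_{M-1}$ are independent.

\begin{definition}[Readable coordinate]
A coordinate $x\in T_j$ is \emph{long} if the fragment containing it has length at least $L_j$. It is \emph{readable} if, in addition, that fragment fits $X_{S_j}$ only at its true position. Let $A_j$ be the set of readable coordinates in $T_j$.
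\end{definition}

The set $A_j$ is a function of $X$ and $B$ alone.

\begin{lemma}[Density of readable coordinates]
\label{lem:density}
For $1\leq j<M$, let $v_j\triangleq(1+(L_j-1)p)(1-p)^{L_j-1}$. Then
\[
  \E\left[\left(\frac{|A_j|}{n_j}-v_j\right)^{2}\right]
  \leq 2^{j+1}N^{-2\xi}+\frac{8L_j}{n_j}.
\]
\end{lemma}

\begin{proof}
Write $L,n,v$ for $L_j,n_j,v_j$. We have $0\leq v\leq1$ because $1+(L-1)p\leq(1+p)^{L-1}$. Let $\lambda_x$ and $\rho_x$ be the indicators that $x\in T_j$ is long and readable, respectively.

\textit{The two indicators rarely differ.}
Condition on $B$, and suppose that the fragment containing $x$ starts at $s$ and has length at least $L$. For it to fit at a given $i\neq s$, at least
\[
  j\lfloor L/M\rfloor\geq(1+2\xi)\log N-j
\]
equations $X_{s+a}\oplus X_{i+a}=0$ must hold. Their largest indices $\max\{s,i\}+a$ are distinct, so they are linearly independent and hold together with probability at most $2^jN^{-1-2\xi}$. Summing over $i$ gives
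\begin{equation}
  \E|\rho_x-\lambda_x|\leq 2^jN^{-2\xi}.
  \label{eq:close}
\end{equation}

\textit{Being long is a local event.}
Call $x$ \emph{interior} if $L\leq x<N-L$. An interior $x$ is long exactly when one of the following $L$ disjoint events occurs.
\begin{itemize}
\item Its fragment starts at or before $x-L+1$. This means that the $L-1$ gaps preceding $x$ are uncut, and has probability $(1-p)^{L-1}$.
\item Its fragment starts at a given $s\in\{x-L+2,\ldots,x\}$ and has length at least $L$. This means one cut followed by $L-1$ uncut gaps, and has probability $p(1-p)^{L-1}$.
\end{itemize}
Thus $\E[\lambda_x]=v$, and $\lambda_x$ depends only on the $B_i$ with $|i-x|<L$.

\textit{Expanding the square.}
We have
\[
  \E[(|A_j|-nv)^2]=\sum_{x,y\in T_j}\E[(\rho_x-v)(\rho_y-v)].
\]
If $x$ and $y$ are interior and $|x-y|\geq2L$, independence gives $\E[(\lambda_x-v)(\lambda_y-v)]=0$. All factors lie in $[-1,1]$, so replacing $\lambda$ by $\rho$ in one factor at a time and using~\eqref{eq:close} bounds the $(x,y)$ term by $2^{j+1}N^{-2\xi}$. Of the other pairs, at most $4Ln$ contain a noninterior coordinate and at most $4Ln$ have $|x-y|<2L$. Each contributes at most $1$. Dividing by $n^2$ proves the lemma.
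\end{proof}

\subsection{Proof of Finite-Track Reliability}

\begin{proof}[Proof of Theorem~\ref{thm:reliability}]
Let $\mathcal E_j$ be the event that $wG_j$ vanishes on $A_j$ for some nonzero $w\in\F^{k_j}$. We claim that the decoder returns $u$ if no $\mathcal E_j$ occurs.

Suppose that stage $j$ begins with $\widehat X_{S_j}=X_{S_j}$ and with every placed fragment at its true position, as stage $1$ does. A fragment always fits at its true position, so the new placements are also true. Hence no coordinate is covered twice, and $u^{(j)}$ solves~\eqref{eq:system}. Every fragment containing a coordinate of $A_j$ has now been placed, so $O_j\supseteq A_j$. The difference of two distinct solutions would therefore witness $\mathcal E_j$. Thus track $j$ is recovered, and the claim follows by induction.

By~\eqref{eq:regime}, $p\to0$ and $pL_j\to\alpha t_j$, so $v_j\to V_\alpha(t_j)$. By~\eqref{eq:rates}, $\eta_j\triangleq(v_j-r_j)/2$ has a positive limit. Take $N$ so large that every $\eta_j$ is positive. Given $X$ and $B$, the vector $wG_j$ is uniform for each $w\neq0$, and a union bound yields
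\begin{align*}
  \Pr(\mathcal E_j\mid X,B)
  &\leq\min\{1,2^{k_j-|A_j|}\}\\
  &\leq2^{-\eta_jn_j}
  +\frac1{\eta_j^2}\left(\frac{|A_j|}{n_j}-v_j\right)^2.
\end{align*}
Indeed, the first term suffices when $|A_j|/n_j\geq r_j+\eta_j$, and otherwise the second term exceeds $1$. Take expectations, apply Lemma~\ref{lem:density}, and sum over $j$. The resulting bound does not involve $u$, so
\[
  \epsilon_N\leq\sum_{j=1}^{M-1}\left[2^{-\eta_jn_j}
  +\frac{2^{j+1}N^{-2\xi}+8L_j/n_j}{\eta_j^2}\right].
\]
This gives~\eqref{eq:error}.
\end{proof}

\subsection{Proof of Capacity Achievability}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
The quantity $R'\triangleq\frac1M\sum_{j=1}^{M-1}V_\alpha(t_j)$ tends to $R_M(\alpha)$ as $\xi\downarrow0$. Choose $\xi>0$ with $R'>R$, and set $r_j=(R/R')V_\alpha(t_j)$. Then~\eqref{eq:rates} holds, and the code rate $\sum_jk_j/N$ tends to $\frac1M\sum_jr_j=R$.

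Since $\E[\overline P_e(D_N)]\leq\epsilon_N$, some design $d_N$ has $\overline P_e(d_N)\leq\epsilon_N$. Its encoder is injective as soon as $\epsilon_N<1$. Otherwise $wG_j=0$ for some $j$ and some $w\neq0$, so~\eqref{eq:system} never has a unique solution and $\overline P_e(d_N)=1$. For the finitely many remaining $N$, take any matrices of full row rank.

For~\eqref{eq:gap}, let $h(z)\triangleq V_\alpha(1/z)$ on $(0,1]$ and $h(0)\triangleq0$. This function is increasing, since $V_\alpha'(t)=-\alpha^2te^{-\alpha t}$. It is also the derivative of $ze^{-\alpha/z}$, so $\int_0^1h(z)\,\mathrm dz=e^{-\alpha}$. The integral lies between its left and right Riemann sums with step $1/M$, which are $R_M(\alpha)$ and $R_M(\alpha)+h(1)/M$. This is~\eqref{eq:gap}.

Every $0\leq R<e^{-\alpha}$ is therefore achieved with a finite $M$. By the converse below, no code achieves a rate above $e^{-\alpha}$.
\end{proof}

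\subsection{The Converse}

That no rate above $e^{-\alpha}$ is achievable under~\eqref{eq:regime} is a theorem of Shomorony and Vahid~\cite{sv20,sv21}. It is quoted in~\cite{xw26}, and a reader content to quote it may skip this subsection. We add a proof for completeness. It uses their histogram count, applied once to prefixes instead of once to each class of lengths. The resulting allowance of about $\max\{\ell-\log N,0\}$ bits for a fragment of length $\ell$ is known; see~\cite{lr26c} for its noisy analogue.

Let $m\triangleq\lfloor\log N-2\log\log N\rfloor$ with $N$ large. The \emph{head} of a fragment is its first $m$ bits, or the whole fragment if it is shorter, and the \emph{tail} is the rest. List the fragments in lexicographic order, which also sorts the heads. Then $\calY$ is determined by three objects.
\begin{enumerate}
\item The multiplicity of each possible head. This has entropy at most $2^{m+1}\log(N+1)=o(N)$.
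\item The vector in $\F^{N-1}$ marking the fragment boundaries in the concatenated list. It has the same weight as $B$. By subadditivity and concavity, its entropy is at most $(N-1)h_2(p)=o(N)$, where $h_2$ is the binary entropy function.
\item The concatenated tails, whose length is determined by item~2. A coordinate lies in a tail only if it is preceded by $m$ uncut gaps. The expected length, and hence the entropy given item~2, is at most $N(1-p)^m$.
\end{enumerate}
Thus $H(\calY)\leq N(e^{-\alpha}+o(1))$ for every code. For average error probability $\overline P_e$, Fano's inequality gives $(1-\overline P_e)\log|\calU_N|\leq1+H(\calY)$, and the converse follows.

\section{Conclusion}
\label{sec:conclusion}

We have derived the reliability and capacity theorems of Xu and Wang from one second-moment estimate on the readable coordinates of a track. The argument needs neither the number of fragments nor the total length of the long ones. It bounds the ensemble error probability by $O(N^{-2\xi}+N^{-1}\log N)$ uniformly in the message, and every design with average error below one already has an injective encoder.

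\end{document}
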